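\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\mathscr H}
\newcommand{\bx}{\mathbf x}
\newcommand{\un}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Polynomial-time convergence of granular media particle systems\\
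to the wells of the free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ diffusing particles with an interaction of granular media type, at a
fixed positive temperature. No convexity, uniqueness or non-degeneracy is assumed.
We prove that the free energy has finitely many wells. After a time polynomial in
$n$, the law of the whole system is close in total variation to a mixture of Gibbs
measures conditioned on these wells. All other stationary solutions are therefore
avoided, however degenerate they are. We also determine the first $n$ eigenvalues of
the generator up to polynomial factors. The relaxation time is bounded, or lies
between the order $n^{1/3}$ and a power of $n$, or is exponential, and the free
energy decides which case occurs. The convergence result extends to the last iterate
of the Euler scheme with vanishing steps. An example shows that the degree of the
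polynomial cannot be bounded independently of the model.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a confinement potential and $U$ an even interaction potential on $\bR^d$.
The granular media system with $n$ particles is
\begin{equation}\label{eq:main}
dX^{i,n}_t=-\nabla V(X^{i,n}_t)\,dt-\frac1n\sum_{j=1}^n\nabla U(X^{i,n}_t-X^{j,n}_t)\,dt
+\sqrt2\,dB^i_t,\qquad 1\le i\le n,
\end{equation}
where the $B^i$ are independent Brownian motions. Any positive noise intensity reduces
to this one by rescaling time and the potentials. On bounded time intervals, the
empirical measure $\mu^n_t:=\frac1n\sum_i\delta_{X^{i,n}_t}$ follows, for large $n$,
the Wasserstein gradient flow of the free energy
\[
\sH(\mu):=\int\log\frac{d\mu}{dx}\,d\mu+\int V\,d\mu+\frac12\iint U(x-y)\,d\mu(x)d\mu(y).
\]
Without convexity, the set $\cS$ of stationary solutions of this flow can contain
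several minimizers, saddle points and continua.

Bianchi, Hachem and Priser \cite{BHP25} proved, for the Euler scheme of
\eqref{eq:main} with vanishing steps, that the time average of the distance from the
empirical measure to $\cS$ tends to zero when time and $n$ tend to infinity. Their
theorem does not distinguish between the elements of $\cS$, and it has no rate. Our
aim is to find which parts of $\cS$ the particles select, how long the selection
takes, and what their joint law is afterwards.
\smallskip

\noindent{\bf Main theorem (informal).} The free energy has finitely many
\emph{wells}. After a time polynomial in $n$, the law of the $n$ particles is close
to a mixture of the corresponding \emph{phases}. The \emph{relaxation time} is at most
polynomial in $n$ if there is one well, and exponential otherwise.
\smallskip

A well is a connected component of $\cS$ made entirely of local minimizers of $\sH$.
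Its phase is the invariant measure of \eqref{eq:main}, conditioned on the empirical
measure being near the well. Closeness is in total variation on $(\bR^d)^n$. The
relaxation time is $1/\lambda^n_1$, where $0=\lambda_0^n<\lambda_1^n\le\cdots$ are the
eigenvalues of minus the generator. More precisely, if there are $m$ wells, then
\[
\lambda^n_k=\exp\big(-n\Delta_k+O(\log n)\big),\qquad 1\le k<n,
\]
where $\Delta_1\ge\dots\ge\Delta_{m-1}>0$ are the depths of the wells other than a
lowest one, and $\Delta_k=0$ for $k\ge m$.

The proof observes finitely many statistics of the empirical measure through a
Gaussian noise of variance $1/n$. We choose them so that, given the observation, the
particles have a spectral gap uniform in $n$. The observation itself then has a
density comparable to $e^{-nF}$ in a fixed dimension. The function $F$ is real
analytic, although $U$ and $V$ are only $C^2$.
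\smallskip

{\bf Discrete time.} For the algorithm of \cite{BHP25} with Gaussian noise and steps
of order $k^{-\alpha}$, $0<\alpha<1$, the last iterate converges to the union of the
wells as soon as the number of iterations exceeds a power of $n$.
\smallskip

{\bf Contributions.} First, our hypotheses concern only the growth and the second
derivatives of $U$ and $V$. Nothing is assumed on $\cS$, so critical temperatures and
broken continuous symmetries are covered. Second, we give necessary and sufficient
conditions for a Poincar\'e inequality uniform in $n$, and for Poincar\'e and
log-Sobolev inequalities polynomial in $n$. Third, we show that all traps other than
wells are left in polynomial time, while a saddle point in dimension $d$ can hold the
particles for a time of order $n^{1/2+d/12}$. Our exponents are not explicit, and we
do not compute the weights of the phases. We also require $C^2$ potentials, where
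\cite{BHP25} only needs H\"older gradients.
\smallskip

{\bf About the literature.} Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS23}
related phase transitions to the degeneracy of the log-Sobolev constant. Constants
uniform in $n$ are known under conditions of weak interaction \cite{GLWZ22} or of flat
convexity \cite{Wan24}. Bauerschmidt, Bodineau and Dagallier \cite{BBD25} and, most
recently, Monmarch\'e \cite{Mon26} derive them, for classes of models, from a
Polyak--{\L}ojasiewicz inequality for a free energy with a unique minimizer. These two
works are the closest to ours. Their hypotheses leave room for only one stationary
solution.

When there are several, the large deviations theory of Dawson and G\"artner
\cite{DG89} describes tunnelling up to factors $e^{o(n)}$, which cannot separate
polynomial times from subexponential ones. Cormier \cite{Cor23} states the
quantitative characterization of the metastable states as an open problem. Recent
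results concern the neighborhood of an equilibrium that satisfies a local stability
condition \cite{Mon25,CC26}, or models on the circle \cite{Ban26}. In stochastic
approximation, the classical theorems on the avoidance of traps need a linearly
unstable direction \cite{Pem90}. We know of no earlier result on polynomial time
scales that covers an arbitrary set $\cS$.

In a fixed dimension, Holley, Kusuoka and Stroock \cite{HKS89} found the low
temperature spectral gap up to polynomial factors; see \cite{LNV20} for the
exponential rates of all small eigenvalues. Their exponent grows with the dimension,
so the theorem does not apply to \eqref{eq:main}, but we use their path argument after
our reduction. Several other ideas are borrowed. Auxiliary Gaussian fields and
two-scale decompositions appear in \cite{BBD25,GOVW09}, and finite-dimensional
reductions of degenerate Laplace integrals in \cite{Bol87}. Analyticity is used for
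the limiting equation in \cite{CJS25}. Prop.~\ref{prop:gap} refines the
Helffer--Ledoux criterion \cite{Led01}, also used in \cite{GLWZ22,Wan24}. The use of a
small Fisher information in non-convex sampling follows \cite{BCE22}.

\section{The setting}

\subsection{Notations}

We write $\mu(f):=\int f\,d\mu$ and $\kappa_p(\mu):=\int|x|^pd\mu$. The space $\cP_p$
of probability measures on $\bR^d$ with $\kappa_p<\infty$ carries the Wasserstein
distance $W_p$. Topological terms refer to $W_2$ unless stated otherwise. Relative
entropy is denoted by $\KL$, total variation takes values in $[0,1]$, and $L^2_0(\mu)$
is the space of centered functions of $L^2(\mu)$. For
$\bx=(x_1,\dots,x_n)\in(\bR^d)^n$, we set $\mu^n:=\frac1n\sum_i\delta_{x_i}$, and
$\nabla_i$ is the gradient in $x_i$. Constants $c,C>0$ may change from line to line
and never depend on $n$. All estimates are meant for $n$ large enough.

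\subsection{The free energy and its wells}

The following assumption is in force throughout.

\begin{assumption}\label{hyp}
The functions $U,V$ are $C^2$ and $U$ is even. There are $\ell,L>0$ such that, for all $x$,
\begin{enumerate}[i)]
\item $\ps{x,\nabla V(x)}\ge\ell|x|^2-L$ and $\nabla^2V(x)\ge-LI_d$,
\item $\ps{x,\nabla U(x)}\ge-L$ and $\|\nabla^2U(x)\|\le L$.
\end{enumerate}
\end{assumption}

For instance, a quartic double well with a quadratic attraction is allowed. We
normalize $\int e^{-V}=1$, so that $\sH(\mu)=\KL(\mu|e^{-V})+\frac12\mu(U*\mu)$ on
$\cP_2$. The stationary solutions are the elements of
\[
\cS:=\{\mu\in\cP_2:\ \mu\propto e^{-V-U*\mu}\}.
\]
The second variation of $\sH$ at $\mu\in\cS$ is the quadratic form
\[
q_\mu(\psi):=\mu(\psi^2)+\iint U(x-y)\psi(x)\psi(y)\,d\mu(x)d\mu(y),\qquad\psi\in L^2_0(\mu).
\]

\begin{definition}
A measure $\mu\in\cS$ is \emph{stable} if $q_\mu(\psi)>0$ for all $\psi\ne0$,
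\emph{unstable} if $q_\mu$ takes a negative value, and \emph{marginal} otherwise. A
\emph{well} is a connected component of $\cS$ all of whose points are local minimizers
of $\sH$.
\end{definition}

\subsection{The Gibbs measure}\label{sec:tools}

The system \eqref{eq:main} is reversible for $\pi_n\propto e^{-H_n}$, where
\[
H_n(\bx):=\sum_iV(x_i)+\frac1{2n}\sum_{i,j}U(x_i-x_j),\qquad\nabla^2H_n\ge-2L.
\]
We denote its semigroup by $P_t$, its Dirichlet form by
$\cE_n(f):=\int|\nabla f|^2d\pi_n$, and the eigenvalues of this form by
$0=\lambda^n_0<\lambda^n_1\le\cdots$. The spectrum is discrete by \eqref{eq:moment}
below and Rellich's theorem. The log-Sobolev constant $C^n_{\rm LS}$ is the best
constant in $\KL(f^2\pi_n|\pi_n)\le C^n_{\rm LS}\,\cE_n(f)$, for $\pi_n(f^2)=1$.

We use three standard facts on a probability measure $\pi\propto e^{-H}$ on a
Euclidean space, with $H\in C^2$ and generator $\cL=\Delta-\ps{\nabla H,\nabla}$.
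\begin{itemize}
\item[(F1)] \cite{BGL14,Led01} For $f\in C^\infty_c$,
$\int(\cL f)^2d\pi=\int(|\nabla^2f|^2+\ps{\nabla f,\nabla^2H\,\nabla f})\,d\pi$, with
the Hilbert--Schmidt norm. The spectral gap is at least $\rho$ if and only if
$\int(\cL f)^2d\pi\ge\rho\int|\nabla f|^2d\pi$ for all such $f$.
\item[(F2)] \cite{BBCG08} If $\ps{x,\nabla H}\ge c|x|^2-C$ on $\bR^d$, the spectral gap
has a positive lower bound that depends only on $d,c,C$ and on local bounds for
$|\nabla H|$.
\item[(F3)] \cite{BGL01,OV00} If $\nabla^2H\ge-2L$, then
$\KL(\varrho P_1|\pi)\le C_LW_2(\varrho,\pi)^2$, where $C_L$ depends only on $L$. For a
probability measure $\varrho=f^2\pi$, one also has
$\KL(\varrho|\pi)\le2W_2(\varrho,\pi)\,\pi(|\nabla f|^2)^{1/2}+LW_2(\varrho,\pi)^2$.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Wells and small eigenvalues}

\begin{prop}\label{prop:wells}
The set $\cS$ is compact and has finitely many connected components, and $\sH$ is
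constant on each of them. At least one component is a well.
\end{prop}

Number the wells $\cW_0,\dots,\cW_{m-1}$ so that their free energies satisfy
$F_0\le\dots\le F_{m-1}$, and let $\cW$ be their union. Set $d_0:=\infty$. For $j\ge1$,
the \emph{depth} of $\cW_j$ is
\begin{equation}\label{eq:depth}
d_j:=\inf\ \sup_{t\in[0,1]}\sH(\mu_t)-F_j,
\end{equation}
where the infimum is over continuous paths in $\cP_2$ from $\cW_j$ to
$\bigcup_{i<j}\cW_i$. Sec.~\ref{sec:wells} proves Prop.~\ref{prop:wells} and shows
that $0<d_j<\infty$. Let $\Delta_1\ge\dots\ge\Delta_{m-1}$ be the numbers
$d_1,\dots,d_{m-1}$ in decreasing order, and let $\Delta_k:=0$ for $k\ge m$.

\begin{theorem}\label{th:spec}
There is $C$ such that, for all large $n$ and all $1\le k<n$,
\[
n^{-C}e^{-n\Delta_k}\le\lambda^n_k\le n^Ce^{-n\Delta_k}.
\]
Moreover, $\lambda^n_{n-1}\le C$.
\end{theorem}
\begin{proof}See Sec.~\ref{sec:spec}.\end{proof}

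\begin{theorem}\label{th:marg}
If no element of $\cS$ is marginal, then $\lambda^n_m\ge c$. Otherwise,
$\lambda^n_k\le C_kn^{-1/3}$ for every fixed $k$.
\end{theorem}
\begin{proof}See Sec.~\ref{sec:marg}.\end{proof}

\begin{coro}\label{cor:tri}
The relaxation time obeys the following trichotomy.
\begin{enumerate}[i)]
\item If $m=1$ and no element of $\cS$ is marginal, then $c\le1/\lambda_1^n\le C$.
\item If $m=1$ and some element of $\cS$ is marginal, then $cn^{1/3}\le1/\lambda_1^n\le n^C$.
\item If $m\ge2$, then $1/\lambda_1^n=e^{n\Delta_1+O(\log n)}$ with $\Delta_1>0$.
\end{enumerate}
In all cases, $C^n_{\rm LS}=e^{n\Delta_1+O(\log n)}$.
\end{coro}
\begin{proof}See Sec.~\ref{sec:marg}.\end{proof}

\subsection{Long run convergence}

For $\delta>0$, the \emph{phase} of the well $\cW_j$ is
\[
\pi_{n,j}:=\pi_n\big(\,\cdot\mid W_2(\mu^n,\cW_j)<\delta\big).
\]
Let $\varrho^n_t$ be the law of $(X^{1,n}_t,\dots,X^{n,n}_t)$, and set
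$M_n:=1+\bE\,\kappa_2(\mu^n_0)$. The initial law is arbitrary. It may be a Dirac mass,
and it need not be exchangeable.

\begin{theorem}\label{th:long}
There are $a,\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$, there are $c>0$
and $n_0$ with the following properties for all $n\ge n_0$.
\begin{enumerate}[i)]
\item For every initial law and every $t\ge2$, there is a probability vector $(p_j)$
such that
\[
\sup_{t\le t'\le t+e^{cn}}\Big\|\varrho^n_{t'}-\sum_{j=0}^{m-1}p_j\pi_{n,j}\Big\|_{\TV}
\le\sqrt{M_n}\,\Big(\frac{n^a}{\sqrt t}+e^{-cn}\Big).
\]
\item For every $j$ and every $t\le e^{cn}$, $\|\pi_{n,j}P_t-\pi_{n,j}\|_{\TV}\le e^{-cn}$.
\end{enumerate}
\end{theorem}
\begin{proof}See Sec.~\ref{sec:long}.\end{proof}

Since $a$ does not depend on $\delta$, the next statement follows at once.

\begin{coro}\label{cor:long}
If $\sup_nM_n<\infty$ and $t_n/n^{2a}\to\infty$, then $W_2(\mu^n_{t_n},\cW)\to0$ in
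probability.
\end{coro}

There is no time average here, and no upper bound on $t_n$. By Th.~\ref{th:long}~ii),
no well can be removed from the limit set.

\section{The discrete-time algorithm and an example}\label{sec:app}

The granular media algorithm of \cite{BHP25} is
\begin{equation}\label{eq:euler}
Y_{k+1}^n=Y_k^n-\gamma_{k+1}\nabla H_n(Y_k^n)+\sqrt{2\gamma_{k+1}}\,\xi^n_{k+1},
\qquad Y^n_k\in(\bR^d)^n.
\end{equation}
Let $\tilde\mu^n_k$ be the empirical measure of $Y^n_k$.

\begin{assumption}\label{hyp:euler}
The Hessian of $V$ is bounded, and $\gamma_k=\gamma_1k^{-\alpha}$ with $\gamma_1>0$ and
$0<\alpha<1$. The $\xi^n_k$ are standard Gaussian vectors, independent of each other
and of $Y_0^n$, and $\sup_n\bE\,\kappa_2(\tilde\mu^n_0)<\infty$.
\end{assumption}

\begin{theorem}\label{th:euler}
Under Assumption~\ref{hyp:euler}, there is $a'>0$ with the following property. If
$k_n\ge n^{a'}$ and $\delta\le\delta_0$, then the total variation distance from the law
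of $Y^n_{k_n}$ to the set of mixtures of the $\pi_{n,j}$ tends to zero. In particular,
$W_2(\tilde\mu^n_{k_n},\cW)\to0$ in probability.
\end{theorem}

The next example shows that no exponent $a$ works for all models. The delay comes from
a bottleneck: the directions in which $\sH$ decreases form a very thin channel.

\begin{prop}\label{prop:ex}
Let $d\ge2$ and $U(x)=|x|^2/2$. There are a potential $V$ with bounded Hessian
satisfying Assumption~\ref{hyp}, a measure $\mu_*\in\cS$ which is not a local minimizer
of $\sH$, and initial laws with $\sup_nM_n<\infty$, such that
$W_2(\mu^n_{t_n},\mu_*)\to0$ in probability whenever $t_n=o(n^{1/2+d/12})$.
\end{prop}

Both statements are proved in Sec.~\ref{sec:proofapp}.

\section{Proofs of Sec.~\ref{sec:main}}

\subsection{Reduction of the free energy}

Given a Lipschitz map $\phi:\bR^d\to\bR^N$, define for $h\in\bR^N$
\[
\sH_h(\mu):=\sH(\mu)+\tfrac12|\mu(\phi)-h|^2,\qquad F(h):=\inf_{\mu\in\cP_2}\sH_h(\mu).
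\]
The interaction kernel of $\sH_h$ is $J(x,y):=U(x-y)+\ps{\phi(x),\phi(y)}$. For a
signed measure $\zeta$, write $J\zeta:=\int J(\cdot,y)\,d\zeta(y)$ and
$Q(\zeta):=\zeta(J\zeta)$. The following routine lemma is proved in
Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
One has $\sH\ge c\kappa_2-C$. The set $\cS$ is not empty, and the supremum $E$ of $\sH$
over its convex hull is finite. Each $\sH_h$ has a minimizer, and every minimizer solves
\begin{equation}\label{eq:EL}
\mu\propto\exp\big(-V-J\mu+\ps{h,\phi}\big)=\exp\big(-V-U*\mu-\ps{\mu(\phi)-h,\phi}\big).
\end{equation}
\end{lemma}

We now choose $\phi$ so that the negative part of $Q$ is dominated by the entropy.

\begin{lemma}\label{lem:phi}
There are $N$ and a smooth map $\phi$ with bounded first and second derivatives such that:
\begin{enumerate}[i)]
\item The functions $\phi_1$ and $\ps{x,\nabla\phi_1}$ are both $2\sqrt L\,|x|+O(1)$. For
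$j\ge2$, the functions $\phi_j$ and $\ps{x,\nabla\phi_j}$ are bounded.
\item If $F(h)<E+3$ and $\nu$ minimizes $\sH_h$, then
\begin{equation}\label{eq:coer}
Q(\mu-\nu)\ge-\tfrac14\KL(\mu|\nu)\qquad\text{for all }\mu\in\cP_2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R>2$. Choose a smooth radial function $T$, with radial derivative in $[0,1]$, such
that $T=0$ for $|x|\le R-1$ and $T=|x|-R$ for $|x|\ge R+1$. The map
$p(x):=x-T(x)x/|x|$ is smooth and takes values in the closed ball $B_R$. It is constant
along rays for $|x|\ge R+1$, and $|x-p(x)|=T(x)$. By the Arzel\`a--Ascoli theorem,
there are smooth functions $g_2,\dots,g_N$ such that every $1$-Lipschitz $g$ with
$g(0)=0$ is within $1/R$ of some $g_j$ on $B_R$. Set
\[
\phi:=2\sqrt L\,(T,g_2\circ p,\dots,g_N\circ p).
\]
This map has the required regularity and satisfies i).

For $g$ and $g_j$ as above, the function $u:=g_j\circ p+T+1/R-g$ satisfies
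$0\le u\le2(T+1/R)$. Since $u\ge0$, we have
$\log\nu(e^{-tu})\le-t\nu(u)+t^2\nu(u^2)/2$ for $t>0$. The entropy inequality then gives
$(\nu-\mu)(u)\le(2\nu(u^2)\KL(\mu|\nu))^{1/2}$. Now
$(\mu-\nu)(g)=(\mu-\nu)(g_j\circ p+T)+(\nu-\mu)(u)$, so Kantorovich duality yields
\[
W_1(\mu,\nu)^2\le L^{-1}|(\mu-\nu)(\phi)|^2+16\,\nu\big((T+1/R)^2\big)\KL(\mu|\nu).
\]
The function $U*(\mu-\nu)$ is $LW_1(\mu,\nu)$-Lipschitz. Hence
\[
Q(\mu-\nu)\ge|(\mu-\nu)(\phi)|^2-LW_1(\mu,\nu)^2\ge-16L\,\nu\big((T+1/R)^2\big)\KL(\mu|\nu).
\]

It remains to bound $\nu(T^2)$, bearing in mind that $\nu$ depends on $R$. As
$\sH_h(\nu)<E+3$, Lem.~\ref{lem:basic} bounds $\kappa_2(\nu)$ and $|\nu(\phi)-h|$ by a
constant $C_0$ independent of $R$. By \eqref{eq:EL}, at a radius $r\ge R+1$ the radial
derivative of $-\log(d\nu/dx)$ is at least
\[
\ell r-2L/r-L\sqrt{C_0}-2\sqrt L\,C_0,
\]
because only $\phi_1$ varies along rays there. For large $R$, this exceeds
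$1+(d-1)/r$. Thus, given $|x|\ge R+1$, the variable $|x|-R-1$ is stochastically smaller
under $\nu$ than a standard exponential variable. It follows that
$\nu(T^2)\le5\,\nu(|x|\ge R-1)\le5C_0/(R-1)^2$. Taking $R$ large proves ii).
\end{proof}

We fix this $\phi$. Note that $\nabla_x\nabla_yJ$ is bounded and continuous. The
function $F-|\cdot|^2/2$ is finite and concave, so $F$ is locally Lipschitz. Its
sublevel sets are compact by Lem.~\ref{lem:basic}. Put
\[
\Omega:=\{F<E+3\},\qquad D:=\{F\le E+2\}.
\]
Let $h\in\Omega$ and let $\nu$ minimize $\sH_h$. For $s\in[0,2]$ and $\mu\in\cP_2$,
\begin{equation}\label{eq:unique}
\mu\propto e^{-sJ(\mu-\nu)}\nu\quad\Longrightarrow\quad\mu=\nu.
\end{equation}
Indeed, $J(\mu-\nu)$ is Lipschitz, and
$\KL(\mu|\nu)+\KL(\nu|\mu)=-sQ(\mu-\nu)\le\frac12\KL(\mu|\nu)$ with all terms finite.
Taking $s=1$ shows that \eqref{eq:EL} has a unique solution in $\cP_2$, which we call
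$\mu_h$. Applying \eqref{eq:coer} to $(1+t\psi)\mu_h$ with $\psi$ bounded, letting
$t\to0$ and using density, we also get
\begin{equation}\label{eq:hess}
Q(\psi\mu_h)\ge-\tfrac18\mu_h(\psi^2),\qquad\psi\in L^2_0(\mu_h).
\end{equation}
Write $\mu_h=e^{-V_h}dx$. By \eqref{eq:EL}, $|\nabla V_h-\nabla V-\nabla U|\le C$. The
measures $\mu_h$, $h\in\Omega$, therefore have uniformly sub-Gaussian tails.

\begin{lemma}\label{lem:analytic}
On $\Omega$, the map $h\mapsto\mu_h$ is continuous, $F$ is real analytic, and
$\nabla F(h)=h-\mu_h(\phi)$. The map $\mu\mapsto\mu(\phi)$ is a homeomorphism from $\cS$
onto the compact set $\Sigma:=\{h\in\Omega:\nabla F(h)=0\}$, with inverse
$h\mapsto\mu_h$. For $h\in\Sigma$, the measure $\mu_h$ is stable if and only if
$\nabla^2F(h)>0$, and unstable if and only if $\nabla^2F(h)$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
Fix $h_0\in\Omega$ and put $\nu=\mu_{h_0}$. Let $\mathcal B$ be the Banach space of
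Lipschitz functions modulo constants. For $G\in\mathcal B$, let
$\nu_G\propto e^{-G}\nu$. Since $\nu$ is sub-Gaussian, $G\mapsto\nu_G$ is analytic with
values in $L^1((1+|x|^2)dx)$. The measure $\nu_G$ solves \eqref{eq:EL} if and only if
\[
G-J(\nu_G-\nu)+\ps{h-h_0,\phi}=0\quad\text{in }\mathcal B.
\]
The left side is analytic in $(G,h)$. Its differential in $G$ at $0$ is
$A:G\mapsto G+J((G-\nu(G))\nu)$. Identify $L^2(\nu)$ modulo constants with
$L^2_0(\nu)$. On this space $A$ is bounded, self-adjoint and at least $7/8$ by
\eqref{eq:hess}. Moreover $A-I$ maps $L^2_0(\nu)$ boundedly into $\mathcal B$. Hence $A$
is invertible on $\mathcal B$. The analytic implicit function theorem gives a branch of
solutions near $h_0$, which is $\mu_h$ by uniqueness. The concave function
$F-|\cdot|^2/2$ has the continuous supergradient $-\mu_h(\phi)$. This gives the formula
for $\nabla F$ and the analyticity of $F$.

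If $h\in\Sigma$, then $\mu_h\in\cS$ by \eqref{eq:EL}. If $\mu\in\cS$ and $h=\mu(\phi)$,
then $F(h)\le E$ and $\mu$ solves \eqref{eq:EL}, so $\mu=\mu_h$ and $h\in\Sigma$. In
particular $\Sigma$ is a closed subset of $\{F\le E\}$.

Finally, let $h_0\in\Sigma$. The derivative of $\mu_h$ at $h_0$ in the direction $z$ is
$\psi_z\nu$, where $\psi_z=A^{-1}\ps{z,\phi-\nu(\phi)}$. Since
$\nu(\psi A\psi)=q_\nu(\psi)+|\nu(\psi\phi)|^2$, we obtain
\[
\ps{z,\nabla^2F(h_0)z}=|z|^2-\nu(\psi_zA\psi_z)
=\min_{\psi\in L^2_0(\nu)}\big\{q_\nu(\psi)+|\nu(\psi\phi)-z|^2\big\}.
\]
If $q_\nu$ is nonnegative, or positive definite, then so is $\nabla^2F(h_0)$. If
$\psi\ne0$ and $q_\nu(\psi)\le0$, then $z:=\nu(\psi\phi)\ne0$ because $A>0$, and
$\ps{z,\nabla^2F(h_0)z}\le q_\nu(\psi)$. This proves the last claim.
\end{proof}

\subsection{Proof of Prop.~\ref{prop:wells}}\label{sec:wells}

By the definition of $F$,
\begin{equation}\label{eq:transfer}
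F(\mu(\phi))\le\sH(\mu)\quad(\mu\in\cP_2),\qquad\sH(\mu_h)\le F(h)\quad(h\in\Omega),
\end{equation}
with equality on $\cS$ and on $\Sigma$. Hence $\mu\in\cS$ is a local minimizer of $\sH$
if and only if $\mu(\phi)$ is a local minimizer of $F$.

We use two theorems of {\L}ojasiewicz, see \cite{BM88}. A compact semianalytic set has
finitely many connected components, and an analytic function is locally constant on its
critical set. With Lem.~\ref{lem:analytic}, they give the first sentence of the
proposition. Let $\Sigma_j\subset\Sigma$ be the image of the well $\cW_j$. The existence
of a well follows from the next observation.
\begin{itemize}
\item[($*$)] If $K$ is a component of $\{F\le v\}$ with $v\le E+1$, then $K$ contains
some $\Sigma_j$ with $F_j=\min_KF$. Moreover, there is $\varepsilon>0$ such that every
path from $K$ to a point of $\{F\le v\}\setminus K$ reaches the level $v+\varepsilon$.
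\end{itemize}
Indeed, the set $\{F\le v\}$ has finitely many components, all compact. So $K$ has a
compact neighborhood on which $F>v$ outside $K$. The minimum of $F$ on the boundary of
this neighborhood gives $\varepsilon$. Also, every minimizer of $F$ on $K$ is a local
minimizer of $F$. The component of $\Sigma$ through such a point lies in $K$ and
consists of such minimizers, so it is the image of a well.

We record three consequences. First, segments in the convex hull of $\cS$ give
$F_j+d_j\le E$ for $j\ge1$. By \eqref{eq:transfer}, $d_j$ is therefore unchanged if
\eqref{eq:depth} is computed with $F$ and the sets $\Sigma_i$. Second, the same segments
and ($*$) show that $\{F\le E+1\}$ is connected. Third, a point near $\Sigma_j$ where
$F\le F_j$ is a local minimizer, and so belongs to $\Sigma_j$. Thus
\begin{equation}\label{eq:strict}
F>F_j\ \text{ on }O\setminus\Sigma_j,\ \text{ for some neighborhood $O$ of $\Sigma_j$,}
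\end{equation}
and $d_j>0$.\qed

\subsection{Uniform estimates for the conditioned system}

Let $\bx$ have law $\pi_n$, and let $h:=\mu^n(\phi)+n^{-1/2}Z$, where $Z$ is an
independent standard Gaussian vector of $\bR^N$. Denote by $\nu_n$ the law of $h$, and
by $\pi^h_n$ the law of $\bx$ given $h$. For $h\in D$ and $s\in[0,2]$, set
\[
G_h(\bx):=-\frac n2Q(\mu^n-\mu_h),\qquad
\pi^{h,s}_n:=e^{sG_h-\Lambda_h(s)}\mu_h^{\otimes n},
\]
where $\Lambda_h(s)$ is the normalizing constant. Expanding $Q$ around $\mu_h$ and using
\eqref{eq:EL} gives
\[
H_n(\bx)+\frac n2|\mu^n(\phi)-h|^2=nF(h)+\sum_iV_h(x_i)-G_h(\bx).
\]
Consequently, for some $z_n>0$ and all $h\in D$,
\begin{equation}\label{eq:disint}
\pi^h_n=\pi^{h,1}_n,\qquad\nu_n(dh)=z_n\,e^{-nF(h)+\Lambda_h(1)}\,dh.
\end{equation}

For $\theta=(h,s)$, the measure $\pi^\theta_n$ is proportional to $e^{-H}$, where
\[
\nabla_iH(\bx)=b^\theta(x_i,\mu^n),\qquad
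b^\theta(\cdot,\mu):=\nabla V_h+s\nabla J(\mu-\mu_h).
\]
We add the isolated parameter value $\theta=\star$, for which $\pi^\star_n:=\pi_n$ and
$b^\star(\cdot,\mu):=\nabla V+\nabla U*\mu$. Uniformly in $\theta$,
\begin{equation}\label{eq:dissip}
|b^\theta(\cdot,\mu)-\nabla V-\nabla U|\le C(1+\kappa_1(\mu)),\qquad
\int\ps{x,b^\theta(x,\mu)}\,d\mu\ge\frac\ell2\kappa_2(\mu)-C.
\end{equation}
For $\theta=\star$, the second bound follows by symmetrizing the term in $U$. For
$\theta=(h,s)$, the part of $J$ coming from $U$ contributes at least
$-sL\kappa_1^2-C\kappa_1$. The part coming from $\phi$ contributes at least
$4sL\kappa_1^2-C(1+\kappa_1)$, by Lem.~\ref{lem:phi}~i). In particular $\Lambda_h$ is
finite and smooth on $[0,2]$.

Put $\cS^\star:=\cS$ and $\cS^{(h,s)}:=\{\mu_h\}$. The next lemma says that functions of
bounded energy live near $\cS^\theta$. It is proved in Appendix~\ref{app:loc}.

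\begin{lemma}\label{lem:loc}
For all $\theta$ and all $f\in H^1(\pi^\theta_n)$,
\begin{equation}\label{eq:moment}
\int\kappa_2(\mu^n)f^2\,d\pi_n^\theta\le C\int\big(f^2+n^{-1}|\nabla f|^2\big)\,d\pi_n^\theta.
\end{equation}
Let $\theta_n\to\theta$ along a sequence of integers $n\to\infty$. Let
$\omega:\cP_1\to[0,\infty)$ be $W_1$-continuous, vanish on $\cS^\theta$, and satisfy
$\omega\le C(1+\kappa_1)$. Then there is a sequence $\varepsilon_n\to0$ such that, for
all $f\in H^1(\pi_n^{\theta_n})$,
\[
\int\omega(\mu^n)f^2\,d\pi_n^{\theta_n}\le\varepsilon_n\int\big(f^2+|\nabla f|^2\big)\,d\pi_n^{\theta_n}.
\]
\end{lemma}

\begin{prop}\label{prop:gap}
There are $c>0$ and $n_0$ such that $\pi^{h,s}_n$ has a spectral gap at least $c$ for all
$n\ge n_0$, $h\in D$ and $s\in[0,2]$.
\end{prop}

\begin{proof}
By compactness, it suffices to bound the gap from below along any sequence $n\to\infty$
with $(h_n,s_n)\to(h,s)$. Put $\mu:=\mu_h$. Integrals are taken against
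$\pi_n^{h_n,s_n}\propto e^{-H}$. Let $\cL_i:=\Delta_i-\ps{\nabla_iH,\nabla_i}$, where
$\Delta_i$ is here the Laplacian in $x_i$, and let $\cL=\sum_i\cL_i$. For
$f\in C^\infty_c$, set
\[
\mathsf A:=\int(\cL f)^2,\quad\mathsf A_1:=\sum_i\int(\cL_if)^2,\quad
\mathsf B:=\int|\nabla^2f|^2,\quad\mathsf E:=\int|\nabla f|^2.
\]
We write $\mathsf o$ for any term bounded by $\varepsilon_n(\mathsf E+\mathsf B)$, with
$\varepsilon_n\to0$ independent of $f$. Applying Lem.~\ref{lem:loc} to each partial
derivative of $f$ gives, for every $\omega$ as in that lemma,
\begin{equation}\label{eq:negl}
\int\omega(\mu^n)|\nabla f|^2=\mathsf o.
\end{equation}

\emph{Step 1: Bochner's identity.} We have $\nabla^2H\ge-C-CW_1(\mu^n,\mu)$. So (F1) and
\eqref{eq:negl} give $\mathsf A\ge\mathsf B-C\mathsf E-\mathsf o$, that is,
\begin{equation}\label{eq:B}
\mathsf B\le2\mathsf A+C\mathsf E.
\end{equation}
Next, subtract from (F1) the same identity in each single variable $x_i$. For $i\ne j$,
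$\nabla_i\nabla_jH=\frac{s_n}n\nabla_x\nabla_yJ(x_i,x_j)$. Adding the terms $i=j$ of this
kernel and replacing $s_n$ by $s$ costs $\mathsf o$. Hence
\begin{equation}\label{eq:A}
\mathsf A\ge\mathsf A_1+\int\frac sn\sum_{i,j}\ps{\nabla_if,\nabla_x\nabla_yJ(x_i,x_j)\nabla_jf}-\mathsf o.
\end{equation}

\emph{Step 2: one particle.} Suppose that $\frac1n\sum_{j\ne i}|x_j|\le\kappa_1(\mu)+1$.
By the first bound in \eqref{eq:dissip} and (F2), the law of $x_i$ given the other
particles then has a spectral gap at least some $\rho>0$ independent of $n$. We choose
$\rho$ smaller than the gap of $\mu$ as well. The condition on the other particles holds
whenever $W_1(\mu^n,\mu)\le1$. So (F1) and \eqref{eq:negl} give
\begin{equation}\label{eq:A1}
\mathsf A_1\ge\rho\mathsf E-\mathsf o.
\end{equation}

\emph{Step 3: finite rank approximation.} Truncate $sJ$, then approximate it in $C^2$ by
sums of tensor products. This gives a symmetric kernel
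$\tilde J=\sum_{a,b}w_{ab}\,\psi_a\otimes\psi_b$ of finite rank such that
$\mathsf R:=\nabla_x\nabla_y(sJ-\tilde J)$ satisfies
$\|\mathsf R\|_{L^2(\mu\otimes\mu)}\le\rho/4$. Adding constants to the $\psi_a$ does not
change $\mathsf R$. We may thus take $\psi_a\in C_c^\infty+\bR$, orthonormal in
$L^2_0(\mu)$. For $\psi=\sum_az_a\psi_a$, the Poincar\'e inequality of $\mu$ in each
variable and \eqref{eq:hess} give
\[
\ps{z,wz}\ge sQ(\psi\mu)-\rho^{-1}\|\mathsf R\|_{L^2(\mu\otimes\mu)}|z|^2\ge-\tfrac12|z|^2.
\]
Define the vector $S$ by $S_a:=n^{-1/2}\sum_i\ps{\nabla\psi_a(x_i),\nabla_if}$. The
integrand in \eqref{eq:A} is at least
$\ps{S,wS}-\|\mathsf R\|_{L^2(\mu^n\otimes\mu^n)}|\nabla f|^2$. As $\mathsf R$ is bounded
and continuous, \eqref{eq:negl} yields
\begin{equation}\label{eq:A2}
\mathsf A\ge\mathsf A_1-\frac12\int|S|^2-\frac\rho4\mathsf E-\mathsf o.
\end{equation}

\emph{Step 4: a Bessel inequality.} Let $u_i:=n^{-1/2}\sum_a\psi_a(x_i)S_a$. Expanding
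$\int(\cL_if+u_i)^2\ge0$ and integrating by parts,
\[
\mathsf A_1\ge\sum_i\int\big(2\ps{\nabla_if,\nabla_iu_i}-u_i^2\big).
\]
The two sums are
\[
\sum_i\ps{\nabla_if,\nabla_iu_i}=|S|^2+n^{-1/2}\sum_{a,i}\psi_a(x_i)\ps{\nabla_if,\nabla_iS_a},
\qquad\sum_iu_i^2=\sum_{a,b}\mu^n(\psi_a\psi_b)S_aS_b.
\]
We have $|S|\le C|\nabla f|$ and $|\nabla S_a|\le C(|\nabla^2f|+|\nabla f|)$. So the first
sum integrates to $\int|S|^2+\mathsf o$. The second does too, by \eqref{eq:negl} and the
orthonormality of the $\psi_a$. Therefore $\int|S|^2\le\mathsf A_1+\mathsf o$.

With \eqref{eq:A2} and \eqref{eq:A1}, this gives
$\mathsf A\ge\frac12\mathsf A_1-\frac\rho4\mathsf E-\mathsf o\ge\frac\rho4\mathsf E-\mathsf o$.
By \eqref{eq:B}, $\mathsf A\ge\frac\rho8\mathsf E$ for large $n$, and (F1) concludes.
\end{proof}

Polynomial bounds require the density of $\nu_n$ up to a polynomial factor, which large
deviations do not provide. Prop.~\ref{prop:gap} gives it up to a constant factor.

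\begin{prop}\label{prop:Z}
One has $|\Lambda_h(s)|\le C$ for all $h\in D$ and $s\in[0,2]$. Hence, for $h\in D$ and
every Borel set $B$,
\begin{equation}\label{eq:Z}
c\,z_ne^{-nF(h)}\le\frac{d\nu_n}{dh}\le C\,z_ne^{-nF(h)},\qquad
\pi^h_n(B)\le C\mu_h^{\otimes n}(B)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
We have $\Lambda_h(0)=0$, and
$\Lambda_h'(0)=\frac12\big(Q(\mu_h)-\int J(x,x)\,d\mu_h\big)$ is bounded. Next,
$|\nabla G_h|^2=\frac1n\sum_i|Z_i|^2$, where
\[
Z_i:=n^{-1/2}\sum_j\big(\nabla_xJ(x_i,x_j)-\nabla J\mu_h(x_i)\big).
\]
The $j$th term is bounded by $C(1+|x_j|)$. Under $\mu_h^{\otimes n}$ and given $x_i$, the
terms with $j\ne i$ are independent and centered. So $Z_i$ is sub-Gaussian, uniformly in
$n$ and $h$. By Jensen's inequality, $\int e^{c|\nabla G_h|^2}d\mu_h^{\otimes n}\le C$.

Let $k(s):=\KL(\pi_n^{h,s}|\mu_h^{\otimes n})=s\Lambda_h'(s)-\Lambda_h(s)$.
Prop.~\ref{prop:gap} and the entropy inequality give
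\[
\Lambda_h''(s)=\Var_{\pi_n^{h,s}}(G_h)\le C\int|\nabla G_h|^2d\pi_n^{h,s}\le C(1+k(s)).
\]
Since $k'=s\Lambda_h''$ and $k(0)=0$, Gr\"onwall's lemma bounds $k$, then $\Lambda_h''$,
then $\Lambda_h$. The first part of \eqref{eq:Z} follows from \eqref{eq:disint}. The
second follows from the Cauchy--Schwarz inequality, because the density of $\pi^h_n$ has
squared norm $e^{\Lambda_h(2)-2\Lambda_h(1)}$ in $L^2(\mu_h^{\otimes n})$.
\end{proof}

\subsection{Comparison with a diffusion in fixed dimension}

For functions $f(\bx)$ and $g(h)$, define
\[
\bar f(h):=\pi^h_n(f),\qquad\hat g(\bx):=\bE\,g\big(\mu^n(\phi)+n^{-1/2}Z\big),\qquad
\cD_n(g):=\frac1n\int_D|\nabla g|^2d\nu_n.
\]

\begin{lemma}\label{lem:comp}
\begin{enumerate}[i)]
\item Let $O\subset D$ be a neighborhood of $\Sigma$. For all large $n$ and all
$f\in H^1(\pi_n)$,
\[
\pi_n(f^2)\le2\int_O\bar f^2d\nu_n+C\cE_n(f),\qquad\cD_n(\bar f)\le C\cE_n(f).
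\]
\item If $g$ is Lipschitz and supported in the interior of $D$, then
\[
\pi_n(\hat g^2)\ge\nu_n(g^2)-\cD_n(g),\qquad\cE_n(\hat g)\le C\cD_n(g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) By Markov's inequality, the probability of $h\notin O$ given $\bx$ is at most
$C\dist(\mu^n(\phi),\Sigma)+Cn^{-1/2}$. Lem.~\ref{lem:loc} with $\theta=\star$ then gives
\[
\int_{O^c}\pi^h_n(f^2)\,d\nu_n\le\tfrac12\pi_n(f^2)+\cE_n(f).
\]
For $h\in D$, Prop.~\ref{prop:gap} gives
$\pi_n^h(f^2)\le\bar f(h)^2+C\pi^h_n(|\nabla f|^2)$. The first inequality follows. Next,
$\nabla\bar f(h)=n\Cov_{\pi^h_n}(f,\mu^n(\phi))$, and $\bx\mapsto\mu^n(\phi)$ is
$Cn^{-1/2}$-Lipschitz. Applying Prop.~\ref{prop:gap} to both factors gives
$|\nabla\bar f(h)|^2\le Cn\,\pi^h_n(|\nabla f|^2)$, which we integrate over $D$.

ii) The first inequality is the Gaussian Poincar\'e inequality for $Z$. The second
follows from the chain rule and Jensen's inequality.
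\end{proof}

We use ii) through the min-max principle. Suppose that $k+1$ nonzero functions $g$ as in
ii) have disjoint sets $\{g\ne0\}$ and satisfy $\cD_n(g)\le\varepsilon\nu_n(g^2)$ with
$\varepsilon\le1/2$. Then the same bound holds on their span, and
\begin{equation}\label{eq:upper}
\lambda^n_k\le C\varepsilon.
\end{equation}

\subsection{Proof of Th.~\ref{th:spec}}\label{sec:spec}

\emph{Lower bound.} It suffices to treat $1\le k\le m$. The set $I:=\{j:d_j>\Delta_k\}$
contains $0$ and has at most $k$ elements. Let $O:=\{F\le E+1\}$. For $h\in O$, let $K_h$
be the component of $h$ in $\{F\le v\}$, where $v:=\min(F(h)+\Delta_k,E+1)$.

We claim that $K_h$ contains some $\Sigma_j$ with $j\in I$. If $v=E+1$, then $K_h=O$
contains $\Sigma_0$. Otherwise, let $j$ be the smallest index with $\Sigma_j\subset K_h$.
By ($*$), this index exists and $F_j\le F(h)$. If $j\ge1$, then ($*$) also gives
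$F_j+d_j>v=F(h)+\Delta_k$. In all cases $j\in I$.

Tile $\bR^N$ by closed cubes of side $1/n$. At most $Cn^N$ of them meet $O$, and for each
such cube $q$ the concentric triple $3q$ lies in $D$. Write $g_q$ for the Lebesgue
average of a smooth function $g$ on $q$. If $q$ and $q'$ touch, the Poincar\'e inequality
on $3q$ gives
\[
n^N\int_q(g-g_q)^2dh+|g_q-g_{q'}|^2\le Cn^{N-2}\int_{3q}|\nabla g|^2dh.
\]
For each $j\in I$, fix a cube $q_j$ meeting $\Sigma_j$, and suppose that $g_{q_j}=0$. Let
$q$ contain a point $h\in O$. Since $K_h$ is connected, $q$ is joined to some $q_j$ by a
chain of distinct touching cubes that all meet $K_h$. The chain has at most $Cn^N$ cubes.
On the union $\Gamma$ of their triples, $F\le F(h)+\Delta_k+C/n$. By the Cauchy--Schwarz
inequality, $\int_qg^2dh\le Cn^{N-2}\int_\Gamma|\nabla g|^2dh$. Inserting the weights
\eqref{eq:Z} and summing over $q$, we get
\[
\int_Og^2d\nu_n\le Cn^{2N-1}e^{n\Delta_k}\cD_n(g).
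\]
Apply this to $g=\bar f$, and use Lem.~\ref{lem:comp}~i). We find
$\pi_n(f^2)\le Cn^{2N-1}e^{n\Delta_k}\cE_n(f)$ on a subspace of codimension at most $k$.
The min-max principle gives the lower bound.
\smallskip

\emph{Upper bound for $k<m$.} At least $k+1$ indices satisfy $d_j\ge\Delta_k$, and for
each of them $F_j+\Delta_k\le E$. Let $O_j$ be the component of the open set
$\{F<F_j+\Delta_k\}$ that contains $\Sigma_j$. These sets are disjoint. Indeed, if $O_i$
met $O_j$ with $i<j$, then $O_i\subset O_j$, and a path in $O_j$ from $\Sigma_j$ to
$\Sigma_i$ would give $d_j<\Delta_k$. Let
$g_j:=\un_{O_j}\min\{1,n(F_j+\Delta_k-F)\}$. By \eqref{eq:Z},
\[
\nu_n(g_j^2)\ge c\,z_nn^{-N}e^{-nF_j},\qquad\cD_n(g_j)\le C\,z_nn\,e^{-n(F_j+\Delta_k)}.
\]
We conclude by \eqref{eq:upper}.
\smallskip

\emph{Upper bound for $m\le k<n$.} It suffices to show that $\lambda^n_{n-1}\le C$. Fix a
unit vector $e$. The functions $f=\alpha_0+\sum_{i\ge1}\alpha_i\ps{e,x_i}$ with
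$\sum_{i\ge1}\alpha_i=0$ form a space of dimension $n$. By exchangeability,
\[
\Var_{\pi_n}(f)=\frac n{n-1}\,\cE_n(f)\int\Var_{\mu^n}(\ps{e,\cdot})\,d\pi_n.
\]
By Lem.~\ref{lem:loc} with $f=1$, $W_1(\mu^n,\cS)\to0$ in $\pi_n$-probability. The
variance is lower semicontinuous for $W_1$ and positive on the compact set $\cS$. So the
last integral is bounded below, and $\cE_n(f)\le C\pi_n(f^2)$.\qed

\subsection{Proofs of Th.~\ref{th:marg} and Cor.~\ref{cor:tri}}\label{sec:marg}

Suppose that no element of $\cS$ is marginal. By Lem.~\ref{lem:analytic}, the sets
$\Sigma_j$ are then the $m$ points of $\Sigma$ where $\nabla^2F>0$, and $\nabla^2F$ has a
negative eigenvalue at every other point of $\Sigma$. Cover $\Sigma$ by finitely many
open balls $B_a\subset D$ of two kinds. On $m$ of them, $\nabla^2F\ge c$. On each of the
others, $\partial_e^2F\le-c$ for some unit vector $e$. For $u\in C_c^\infty(B_a)$, we
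claim that
\begin{equation}\label{eq:local}
c\int u^2e^{-nF}dh\le\frac1n\int|\nabla u|^2e^{-nF}dh,
\end{equation}
provided that $\int ue^{-nF}dh=0$ when the ball is of the first kind. For the first kind,
this is the Brascamp--Lieb inequality. For the second, it follows from
\[
0\le\int(\partial_eu-nu\,\partial_eF)^2e^{-nF}dh
=\int\big((\partial_eu)^2+nu^2\,\partial_e^2F\big)e^{-nF}dh.
\]
Choose $\chi_a\in C^\infty_c(B_a)$ with $\sum_a\chi_a^2\ge1$ on a neighborhood $O$ of
$\Sigma$, and apply \eqref{eq:local} to $\chi_a\bar f$. Under $m$ linear conditions on
$f$, \eqref{eq:Z} gives
\[
\int_O\bar f^2d\nu_n\le C\cD_n(\bar f)+Cn^{-1}\pi_n(f^2).
\]
By Lem.~\ref{lem:comp}~i), $\pi_n(f^2)\le C\cE_n(f)$. Hence $\lambda^n_m\ge c$.

Suppose now that $\mu_{h_*}$ is marginal. Then $A:=\nabla^2F(h_*)\ge0$ has a unit null
vector $e$. Let $r:=n^{-1/3}$. For $|y|\le(3k+1)r$, the density of $\nu_n$ at $h_*+y$ is
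comparable to a multiple of $e^{-n\ps{y,Ay}/2}$, with constants depending on $k$. This
weight is invariant under translations along $e$. By scaling, its integral over
$\{|y|\le r\}$ is at most $2^N$ times its integral over $\{|y|\le r/2\}$. Let $\chi\ge0$
be smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. The
functions $g_l(h_*+y):=\chi(y/r-3le)$, $0\le l\le k$, have disjoint supports and satisfy
$\cD_n(g_l)\le C_kn^{-1}r^{-2}\nu_n(g_l^2)$. By \eqref{eq:upper},
$\lambda^n_k\le C_kn^{-1/3}$. This proves Th.~\ref{th:marg}.

The trichotomy follows from Th.~\ref{th:spec} and~\ref{th:marg}. If $\pi_n(f^2)=1$, then
\eqref{eq:moment} gives $W_2(f^2\pi_n,\pi_n)^2\le Cn+C\cE_n(f)$. By (F3),
$\KL(f^2\pi_n|\pi_n)\le Cn+C\cE_n(f)$. Rothaus' lemma \cite[Prop.~5.1.3]{BGL14} turns this
defective inequality into $C^n_{\rm LS}\le C+(Cn+2)/\lambda^n_1$. Since
$C^n_{\rm LS}\ge2/\lambda^n_1$ always holds, Cor.~\ref{cor:tri} is proved.\qed

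\subsection{Proof of Th.~\ref{th:long}}\label{sec:long}

Write $w_j(\bx):=W_2(\mu^n,\cW_j)$, an $n^{-1/2}$-Lipschitz function. By
\eqref{eq:strict}, there is $r>0$ such that $F_j<F\le E+2$ on
$\{0<\dist(\cdot,\Sigma_j)\le2r\}$ for each $j$. Choose $\delta_0$ so that the
$\delta_0$-neighborhoods of the wells are disjoint, and so that $w_j<\delta_0$ implies
$\dist(\mu^n(\phi),\Sigma_j)<r$.

\begin{lemma}\label{lem:annulus}
For each $\varepsilon\in(0,\delta_0)$, there is $c>0$ such that
$\pi_n(\varepsilon\le w_j<\delta_0)\le e^{-cn}\pi_n(w_j<\varepsilon)$.
\end{lemma}

\begin{proof}
The topology of $\cP_2$ is generated by the integrals of bounded continuous functions and
of $|x|^2$, and $\{\mu_h:h\in D\}$ is compact. So there are $\eta>0$ and finitely many
such functions $u$ with the following property: for all $h\in D$, if
$W_2(\mu,\mu_h)\ge\varepsilon/2$, then $|\mu(u)-\mu_h(u)|\ge\eta$ for one of them.
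Bernstein's inequality under $\mu_h^{\otimes n}$ and \eqref{eq:Z} then give
$\pi^h_n(W_2(\mu^n,\mu_h)\ge\varepsilon/2)\le e^{-cn}$, uniformly in $h\in D$.

Let $O'':=\{\dist(\cdot,\Sigma_j)\le2r\}$. Let $O'\subset O''$ be an open neighborhood of
$\Sigma_j$ on which $W_2(\mu_h,\cW_j)<\varepsilon/2$. Then
$\pi^h_n(w_j\ge\varepsilon)\le e^{-cn}$ on $O'$, and so
$\pi_n(w_j<\varepsilon)\ge\nu_n(O')/2$. By \eqref{eq:Z},
$\nu_n(O''\setminus O')\le e^{-cn}\nu_n(O')$. Finally, if $w_j(\bx)<\delta_0$, then
$h\in O''$ with conditional probability at least $1/2$. Hence
\[
\pi_n(\varepsilon\le w_j<\delta_0)\le2\int_{O''}\pi^h_n(w_j\ge\varepsilon)\,d\nu_n
\le4e^{-cn}\nu_n(O').\qedhere
\]
\end{proof}

Fix $\delta\le\delta_0$. Norms and inner products below are those of $L^2(\pi_n)$. Let
$e_j$ be the function $\min\{1,(2-2w_j/\delta)_+\}$, normalized to have norm one. The
$e_j$ are nonzero on disjoint sets. By Lem.~\ref{lem:annulus} with
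$\varepsilon=\delta/2$, there is $c_1>0$ such that
\begin{equation}\label{eq:quasi}
\cE_n(e_j)\le e^{-4c_1n},\qquad\|e_j^2\pi_n-\pi_{n,j}\|_{\TV}\le e^{-c_1n}.
\end{equation}
For nonnegative unit vectors $u,v$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hell}
\|u^2\pi_n-v^2\pi_n\|_{\TV}\le(1-\ps{u,v}^2)^{1/2}.
\end{equation}
Moreover $\ps{u,(P_tu^2)^{1/2}}\ge\ps{u,P_tu}\ge1-t\cE_n(u)$. By reversibility,
\begin{equation}\label{eq:stay}
\|(u^2\pi_n)P_t-u^2\pi_n\|_{\TV}\le(2t\,\cE_n(u))^{1/2}.
\end{equation}
With \eqref{eq:quasi}, this shows that
\begin{equation}\label{eq:frozen}
\|\pi_{n,j}P_t-\pi_{n,j}\|_{\TV}\le4e^{-c_1n}\qquad\text{for }t\le2e^{c_1n},
\end{equation}
which proves ii).

Let $\Pi$ be the orthogonal projection onto the eigenspaces of
$\lambda^n_0,\dots,\lambda^n_{m-1}$, and let $\Pi'$ be the one onto the span of the
$e_j$. We have $\|(I-\Pi)f\|^2\le\cE_n(f)/\lambda^n_m$ for all $f$, and
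$\lambda^n_m\ge n^{-C}$ by Th.~\ref{th:spec}. The two projections have the same rank, so
\eqref{eq:quasi} gives $\|\Pi-\Pi'\|=\|(I-\Pi)\Pi'\|\le e^{-c_1n}$. Let $f>0$ be a unit
vector, and write $\Pi'f/\|\Pi'f\|=\sum_j\sqrt{p_j}\,e_j$. By \eqref{eq:hell} and
\eqref{eq:quasi},
\begin{equation}\label{eq:fisher}
\Big\|f^2\pi_n-\sum_jp_j\pi_{n,j}\Big\|_{\TV}\le\|f-\Pi'f\|+e^{-c_1n}
\le\big(\cE_n(f)/\lambda^n_m\big)^{1/2}+2e^{-c_1n}.
\end{equation}

Now write $\varrho^n_s=f_s^2\pi_n$ for $s\ge1$. Entropy dissipation, (F3) and
\eqref{eq:moment} give
\[
4\int_1^\infty\cE_n(f_s)\,ds\le\KL(\varrho^n_1|\pi_n)\le CW_2(\varrho^n_0,\pi_n)^2\le CnM_n.
\]
Let $t\ge2$ and $\tau:=\min(t/2,e^{c_1n})$. There is $s\in[t-\tau,t]$ with
$\cE_n(f_s)\le CnM_n/\tau$. Apply \eqref{eq:fisher} to $f_s$. The semigroup contracts
total variation, so \eqref{eq:frozen} gives, for $t\le t'\le t+e^{c_1n}$,
\[
\Big\|\varrho^n_{t'}-\sum_jp_j\pi_{n,j}\Big\|_{\TV}
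\le\Big(\frac{CnM_n}{\tau\lambda^n_m}\Big)^{1/2}+6e^{-c_1n}.
\]
This proves i) with $c=c_1/3$. The exponent $a$ depends only on the constant of
Th.~\ref{th:spec}.\qed

\section{Proofs of Sec.~\ref{sec:app}}\label{sec:proofapp}

\subsection{Proof of Th.~\ref{th:euler}}

The field $\nabla H_n$ is now Lipschitz, uniformly in $n$. By \eqref{eq:dissip},
\[
\bE\,\kappa_2(\tilde\mu^n_{k+1})\le(1-\ell\gamma_{k+1}+C\gamma_{k+1}^2)\,
\bE\,\kappa_2(\tilde\mu^n_k)+C\gamma_{k+1},
\]
so these moments are bounded in $k$ and $n$. Choose $\alpha<\beta<\min(1,2\alpha)$, and
let $l:=k-\lfloor k^\beta\rfloor$. Run \eqref{eq:main} from $Y^n_l$ for the time
$t:=\sum_{l<j\le k}\gamma_j\ge ck^{\beta-\alpha}$. Compare it with the diffusion whose
drift is frozen during each step, which interpolates \eqref{eq:euler}. During step $j$,
the frozen drift differs from the true one by at most $Cn\gamma_j$ in mean square. By
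Girsanov's theorem, as in \cite{Dal17}, the relative entropy between the two path laws is
at most $Cn\sum_{l<j\le k}\gamma_j^2\le Cnk^{\beta-2\alpha}$. By Pinsker's inequality and
Th.~\ref{th:long}, the law of $Y^n_k$ is within
\[
C\big(n^{1/2}k^{-(2\alpha-\beta)/2}+n^ak^{-(\beta-\alpha)/2}+e^{-cn}\big)
\]
of a mixture of phases. This tends to zero when $k\ge n^{a'}$ and $a'$ is large
enough.\qed

\subsection{Proof of Prop.~\ref{prop:ex}}

Here the reduction is explicit, with $\phi(x)=x$. Indeed
$\sH_h(\mu)=\KL(\mu|e^{-V})+\frac12\int|x-h|^2d\mu$. Let $\varphi$ be the standard
Gaussian density. For every $h\in\bR^d$,
\[
\mu_h\propto e^{-V(x)-|x-h|^2/2},\qquad\pi^h_n=\mu_h^{\otimes n},\qquad
\nu_n\propto e^{-nF},\qquad F=-\log(e^{-V}*\varphi)+\text{const}.
\]
The inequalities \eqref{eq:transfer} and Lem.~\ref{lem:comp}~ii) hold on all of $\bR^d$,
with the same proofs.

Write $h=(h_1,y)\in\bR\times\bR^{d-1}$, and let $P(h):=|h|^2|y|^2-h_1^6$. Consider the
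linear map that sends a smooth function $u$ supported in the unit ball to the Taylor
polynomial of degree $6$ of $u*\varphi$ at $0$. It is onto, because the derivatives of
$\varphi$ are linearly independent on that ball. Fix a linear right inverse. As
$\varepsilon\to0$, the Taylor polynomials of $e^{-\varepsilon|\cdot|^2}*\varphi$ and of
$e^{-\varepsilon P}$ both tend to $1$. So there are functions $u_\varepsilon\to0$ such
that $(e^{-\varepsilon|\cdot|^2}+u_\varepsilon)*\varphi=e^{-\varepsilon P}+O(|h|^7)$. Fix
a small $\varepsilon>0$, and take $e^{-V}\propto e^{-\varepsilon|\cdot|^2}+u_\varepsilon$.
Then $V$ is smooth, it is quadratic outside the unit ball, and
\[
F(h)=F(0)+\varepsilon\big(|h|^2|y|^2-h_1^6\big)+O(|h|^7).
\]
Let $\mu_*$ be the measure $\mu_h$ at $h=0$. It lies in $\cS$, since $\nabla F(0)=0$. It
is not a local minimizer, since $\sH(\mu_h)\le F(h)<F(0)=\sH(\mu_*)$ for small
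$h=(h_1,0)\ne0$.

Let $r:=n^{-1/6}$ and $g(h):=\chi(h/r)$, with $\chi$ as in Sec.~\ref{sec:marg}. For
$|h|\le r$, the density of $\nu_n$ is comparable to a multiple of
$e^{-n\varepsilon|h|^2|y|^2}$. Against this weight, $g^2$ has integral at least
$cn^{-d/4}$, from the ball of radius $n^{-1/4}$. The gradient of $g$ vanishes for
$|h|<r/2$, so $|\nabla g|^2$ has integral at most $Cr^{-1}(nr^2)^{-(d-1)/2}$. Therefore
\[
\cD_n(g)\le Cn^{-1/2-d/12}\,\nu_n(g^2).
\]
Take $\varrho^n_0\propto\hat g^2\pi_n$. By Lem.~\ref{lem:comp}~ii) and \eqref{eq:stay},
$\|\varrho^n_{t_n}-\varrho^n_0\|_{\TV}\to0$ if $t_n=o(n^{1/2+d/12})$. By Jensen's
inequality and the same lemma,
\[
\varrho^n_0\le\frac2{\nu_n(g^2)}\int\mu_h^{\otimes n}\,g(h)^2\,d\nu_n(h).
\]
This integral only involves $|h|\le r$. So $M_n$ is bounded, and
$W_2(\mu^n_0,\mu_*)\to0$ in probability.\qed

\appendix
\section{Technical proofs}

\subsection{Proof of Lem.~\ref{lem:basic}}\label{app:basic}

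Integrating Assumption~\ref{hyp} along rays gives $V\ge\ell|x|^2/3-C$ and
$U\ge-C(1+|x|)$. Also $|U|\le C(1+|x|^2)$. The entropy inequality gives
$\KL(\mu|e^{-V})\ge\ell\kappa_2(\mu)/4-C$, hence $\sH\ge c\kappa_2-C$. The functional
$\sH_h$ is lower semicontinuous for $W_1$, and the sets $\{\kappa_2\le C\}$ are
$W_1$-compact. So a minimizer $\nu$ exists. Let $\nu'\propto e^{-V-J\nu+\ps{h,\phi}}$.
Then
\[
\sH_h(\mu)-\sH_h(\nu)=\KL(\mu|\nu')-\KL(\nu|\nu')+\tfrac12Q(\mu-\nu).
\]
For $\mu=(1-t)\nu+t\nu'$, the right side is at most $-t\KL(\nu|\nu')+O(t^2)$. Thus
$\nu=\nu'$, which is \eqref{eq:EL}. The case $\phi=0$ shows that $\cS\ne\emptyset$.

For $\mu\in\cS$, integration by parts with a radial cutoff gives
$\int\ps{x,\nabla V+\nabla U*\mu}\,d\mu\le d$. The term in $U$ equals
$\frac12\iint\ps{x-y,\nabla U(x-y)}\,d\mu\,d\mu\ge-L/2$. Hence $\kappa_2(\mu)\le C$. By
Jensen's inequality,
\[
\KL(\mu|e^{-V})=-\mu(U*\mu)-\log\int e^{-U*\mu}e^{-V}dx
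\le-\mu(U*\mu)+\int(U*\mu)\,e^{-V}dx\le C.
\]
Both bounds extend to the convex hull of $\cS$, so $E<\infty$.\qed

\subsection{Proof of Lem.~\ref{lem:loc}}\label{app:loc}

By density, we may take $f\in C_c^\infty$. For a smooth vector field $v$ on $\bR^d$, set
\[
A^\theta_v(\mu):=\int\big(\ps{v(x),b^\theta(x,\mu)}-\dv v(x)\big)\,d\mu(x).
\]
For $u\in C^1_c((\bR^d)^n)$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int A^\theta_v(\mu^n)\,u\,d\pi^\theta_n=\frac1n\sum_i\int\ps{v(x_i),\nabla_iu}\,d\pi_n^\theta.
\end{equation}
Take $v(x)=x$ and $u=f^2$. The right side is at most
$2n^{-1/2}\int\kappa_2(\mu^n)^{1/2}|f||\nabla f|\,d\pi^\theta_n$. With \eqref{eq:dissip}
and Young's inequality, this gives \eqref{eq:moment}.

Now let $f_n$ satisfy $\int(f_n^2+|\nabla f_n|^2)\,d\pi_n^{\theta_n}=1$. Let
$\mathsf M_n$ be the image of $f_n^2\pi_n^{\theta_n}$ by $\bx\mapsto\mu^n$. We must show
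that $\int\omega\,d\mathsf M_n\to0$. By \eqref{eq:moment},
$\int\kappa_2\,d\mathsf M_n\le C$. So the measures $\mathsf M_n$ are tight on $\cP_1$, and
$\omega$ is uniformly integrable. It suffices to show that every limit point $\mathsf M$
is carried by $\cS^\theta$. Note that it is carried by $\cP_2$.

Take $v\in C^\infty_c$ and $u=f_n^2\arctan A_v^{\theta_n}(\mu^n)$ in \eqref{eq:ibp}. Since
$v$ has compact support and the mixed derivatives of the kernels are bounded,
$|\nabla_iA_v^{\theta_n}(\mu^n)|\le C(1+\kappa_1(\mu^n))/n$. Therefore
\[
\int A_v^{\theta_n}\arctan A_v^{\theta_n}\,d\mathsf M_n\le Cn^{-1/2}.
\]
The integrand is nonnegative, and $A_v^{\theta_n}(\mu_n)\to A_v^\theta(\mu)$ whenever
$\mu_n\to\mu$ in $W_1$. By Fatou's lemma, $A^\theta_v=0$ $\mathsf M$-almost everywhere.
Let $v$ run over a countable dense family. For $\mathsf M$-almost every $\mu$, we get
$\nabla\mu+b^\theta(\cdot,\mu)\mu=0$ in the sense of distributions. The field
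$b^\theta(\cdot,\mu)$ is the gradient of a $C^2$ function $\Psi$, so
$\mu\propto e^{-\Psi}$. For $\theta=\star$, this means that $\mu\in\cS$. For
$\theta=(h,s)$, it gives $\mu=\mu_h$ by \eqref{eq:unique}.\qed

\end{document}
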